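\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cond}{{\bf (C)}}
\newcommand{\X}{{\bf X}}
\newcommand{\A}{{\bf A}}
\newcommand{\W}{{\bf W}}
\newcommand{\U}{{\bf U}}
\newcommand{\V}{{\bf V}}
\newcommand{\I}{{\bf I}}
\newcommand{\NN}{{\bf N}}
\newcommand{\PP}{{\bf P}}
\newcommand{\RR}{{\bf R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[A Short Proof of the CLT for Products of Random Matrices]{A Short Proof of the Central Limit Theorem for Singular Values of Products of Random Matrices}
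\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be the product of $m$ independent real random matrices whose entries are independent and have four moments. For $m=2$, the asymptotic normality of linear statistics of the squared singular values of $\W$ is a theorem of G\"otze, Naumov and Tikhomirov. We give a short proof, which works for every $m$ and for test functions with two bounded derivatives. The limiting variance is explicit. For $m=2$ it corrects the formula stated by these authors.
\end{abstract}

\maketitle

The squared singular values of a product of large independent random matrices fill out the Fuss--Catalan law. If a smooth function is summed over them, the sum is of the order of the dimension, while its fluctuations stay bounded. G\"otze, Naumov and Tikhomirov~\cite{GNT} obtained a Gaussian limit for these fluctuations in the case of two factors. Their argument solves an integral equation in the Gaussian case. It then interpolates to general entries, which requires four derivatives with respect to each entry and the limits of individual matrix elements.

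In this note the limit is computed only for polynomials, where a count of closed walks and one integration by parts are enough. Smooth functions are then reached through the Efron--Stein inequality. Four moments suffice for a simple reason: the error of linearizing the statistic in one entry has mean square $O(n^{-2})$, and there are $O(n^2)$ entries.

\tableofcontents

\section{Introduction}

Fix $m\ge1$. For each $n$ let $X_{jk}^{(q)}$, $1\le j,k\le n$, $1\le q\le m$, be independent real random variables, whose laws may depend on all the indices and on $n$. We work under the following conditions~\Cond:\\
a) $\E X_{jk}^{(q)}=0$, $\E (X_{jk}^{(q)})^2=1$ and $\E (X_{jk}^{(q)})^4=\mu_4$, where $\mu_4<\infty$ is fixed;\\
b) for every $\tau>0$,
$$
L_n(\tau):=\frac1{n^2}\sum_{q,j,k}\E (X_{jk}^{(q)})^4\,\mathbb I\big(|X_{jk}^{(q)}|>\tau\sqrt n\big)\longrightarrow0 .
$$
If all the entries have one fixed law, then b) follows from a). Put
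$$
\X^{(q)}:=\frac1{\sqrt n}[X_{jk}^{(q)}]_{j,k=1}^n,\qquad \W:=\X^{(1)}\cdots\X^{(m)},\qquad \A:=\W\W^T .
$$
The expected empirical spectral distribution of $\A$ tends to the Fuss--Catalan law $G_m$, see~\cite{AGT}. This is the law on $[0,K_m]$, $K_m:=(m+1)^{m+1}/m^m$, with moments
$$
M_k=\frac1{mk+1}\binom{mk+k}{k},
$$
see~\cite{PZ}. The series $\sum_{k\ge0}M_kt^k$ is the only formal power series $\phi$ satisfying
\begin{equation}\label{eq: phi}
\phi=1+t\phi^{m+1}.
\end{equation}
We study the statistics
$$
S(f):=\Tr f(\A),\qquad S^0(f):=S(f)-\E S(f).
$$

\subsection{Main result}
For $f\in C^2[0,\infty)$ and $0\le u\le1$ let
$$
\Psi_f(u):=\int\big[(m+1)\,xf'(ux)+m\,ux^2f''(ux)\big]\,dG_m(x).
$$

\begin{theorem}\label{th: main}
Let $m\ge1$ and assume~\Cond. Let $f\in C^2[0,\infty)$ be real-valued, with $f'$ and $f''$ bounded. Then $S^0(f)$ converges in distribution to a centered Gaussian variable with variance
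\begin{equation}\label{eq: variance}
\sigma^2(f)=m\kappa_4\left[\int xf'(x)\,dG_m(x)\right]^2+\frac{2m}{m+1}\int_0^1\Psi_f(u)^2\,u\,du,
\end{equation}
where $\kappa_4=\mu_4-3$.
\end{theorem}

\begin{remark}
Theorem~1.1 of~\cite{GNT} concerns $m=2$, identically distributed entries, and functions with $\int(1+|t|^5)|\hat f(t)|\,dt<\infty$. Such functions have five bounded continuous derivatives, so they are all covered here. The case $m>2$ was left open in~\cite{GNT}.
\end{remark}

\begin{remark}
For $m=2$ the first term of~\eqref{eq: variance} equals the $\kappa_4$ term of~\cite{GNT}. The second term differs from the double integral given there, and that integral is incorrect. For Gaussian entries and $f(x)=x^2$ on $[0,K_2]$ it equals $276$, whereas the variance of the limit is $300$. The computation is in Appendix~\ref{ap: formula}. All our references to~\cite{GNT} are to its arXiv version.
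\end{remark}

\begin{remark}
In~\cite{GNT} the common law of the entries may vary with $n$. Condition b) is then used in the truncation step of that paper, although it is not listed among the hypotheses. It cannot be dropped, see Appendix~\ref{ap: lindeberg}.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec: gaussian} treats Gaussian entries and polynomial test functions. Section~\ref{sec: general} removes both restrictions. Beyond textbook facts, the proof quotes three general inequalities: the Efron--Stein inequality, Lata\l a's bound on the norm of a random matrix, and concentration for convex functions. They are stated in Appendix~\ref{ap: auxiliary}, together with a calculus lemma. Appendix~\ref{ap: examples} justifies the last two remarks and is not part of the proof.

\subsection{Applications}
For $f(x)=\log(1+\rho x)$, $\rho>0$, the statistic $S(f)$ is proportional to the mutual information of a channel with several scattering layers, see~\cite{Muller}. This function is unbounded, but Theorem~\ref{th: main} applies to it directly, for any number of layers.

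\subsection{History}
For $m=1$ the theorem goes back to Jonsson~\cite{Jonsson} for polynomials, to Bai and Silverstein~\cite{BS} for analytic functions, and to Lytova and Pastur~\cite{LP} and Shcherbina~\cite{Shcherbina} for functions of finite smoothness. Products of complex Ginibre matrices are covered, for polynomials, by Breuer and Duits~\cite{BD} combined with Kuijlaars and Zhang~\cite{KZ}. Gorin and Sun~\cite{GS} treat unitarily invariant factors. For products with general independent entries we know of no proof other than~\cite{GNT}. One could condition on all factors but one, as is suggested there, and appeal to~\cite{BS} or to Najim and Yao~\cite{NY}, but these theorems have long proofs of their own.

Our ingredients have the following origins. The plan of treating polynomials first and extending by a variance bound is that of Anderson and Zeitouni~\cite{AZ}, and so is the reduction of pairs of walks to trees and unicyclic graphs. Their bound comes from a Poincar\'e inequality. Shcherbina~\cite{Shcherbina} obtained a bound under moment assumptions by means of resolvents. Estimates for two derivatives of a trace with respect to the entries are used by Chatterjee~\cite{Chatterjee}, and the Efron--Stein inequality has been applied entry by entry to Wigner matrices, for example in~\cite{CL}.

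Identity~\eqref{eq: parts} below is a Schwinger--Dyson equation. For two complex Ginibre factors such equations were written down by Dartois and Forrester~\cite{DF}, who eliminate the mixed traces through identities of second order and compute the two-point function. We keep the mixed traces, which gives a linear recursion for any $m$. The resulting numbers $C_{kl}/2$ in~\eqref{eq: Ckl} are known in combinatorics as the two-cycle case of the formula of Bousquet-M\'elou and Schaeffer~\cite{BMS} for planar constellations. None of the results mentioned in this subsection is assumed below.

\subsection{Notations}
The operator, Hilbert--Schmidt and trace norms are written $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Constants $C$ depend neither on $n$ nor on the test function. Joint cumulants are denoted by $\cum$.

We index the entries by the edges of a graph with $m+1$ layers. Its vertices are the pairs $(q,j)$, $0\le q\le m$, $1\le j\le n$. The edge $e$ joining $(q-1,j)$ to $(q,k)$ is said to be of level $q$, and it carries the variable $x_e:=n^{-1/2}X^{(q)}_{jk}$. Finally,
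$$
\PP_q:=\X^{(1)}\cdots\X^{(q)},\qquad \RR_q:=\X^{(q+1)}\cdots\X^{(m)},\qquad T_{k,q}:=\Tr \A^k\PP_q\PP_q^T
$$
for $k\ge0$ and $0\le q\le m$, with $\PP_0=\RR_m=\I$. Thus $T_{k,0}=\Tr\A^k$ and $T_{k,m}=T_{k+1,0}$.

\section{The Gaussian case}\label{sec: gaussian}

This section is devoted to the following result.

\begin{theorem}\label{th: gaussian}
Let the $X^{(q)}_{jk}$ be standard Gaussian. Then $n^{-1}\E\Tr\A^k\to M_k$, and the variables $\Tr\A^k-\E\Tr\A^k$, $k\ge1$, converge in the sense of joint moments to a centered Gaussian family with covariances
\begin{equation}\label{eq: Ckl}
C_{kl}=\frac{2m}{m+1}\,\frac{kl}{k+l}\,(mk+1)M_k\,(ml+1)M_l .
\end{equation}
\end{theorem}

\subsection{Closed walks}
The first step uses only the following properties of the independent variables $x_e$, which hold for Gaussian entries with $\mu_4=3$:
\begin{equation}\label{eq: moments}
\begin{gathered}
\E x_e=0,\qquad \max_e|n\E x_e^2-1|\to0,\qquad n^2\E x_e^4\le C,\\
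\sum_e|\E x_e^4-\mu_4n^{-2}|\to0,\qquad \max_e n^2\E|x_e|^d\to0\quad\text{for each }d\ge5 .
\end{gathered}
\end{equation}
We state it in this generality in order to use it again in Section~\ref{sec: general}.

\begin{lemma}\label{l: walks}
Assume~\eqref{eq: moments}. Then:
\begin{enumerate}
\item[(i)] $n^{-1}\E T_{k,q}$ has a limit $a_{k,q}$ which does not depend on the laws of the entries;
\item[(ii)] the covariance of any two of the $T_{k,q}$ has a finite limit, and their joint cumulants of order at least three tend to zero;
\item[(iii)] $\Cov(T_{k,0},T_{l,0})\to b_{kl}+(\mu_4-1)\,mkl\,a_{k,0}a_{l,0}$, where $b_{kl}$ does not depend on the laws of the entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $T_{k,q}$ is a sum $\sum_wx_w$ over the closed walks $w$ which visit the layers in a prescribed order, where $x_w$ is the product of the $x_e$ along $w$. A joint cumulant of $r$ such traces is therefore a sum of terms $\cum(x_{w_1},\dots,x_{w_r})$. Let $d_e$ be the total number of times that $w_1,\dots,w_r$ cross the edge $e$. The term vanishes if some $d_e=1$. It also vanishes if the walks split into two nonempty groups with no common edge. We discard such terms. In the remaining ones the union of the walks is a connected graph, and if $r\ge2$, every walk shares an edge with another one. By the moment--cumulant formula and H\"older's inequality, each term is $O(\prod_e\E|x_e|^{d_e})$.

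Say that two tuples of walks have the same \emph{shape} if they differ by a relabeling of the vertices within each layer. The number of shapes is bounded in $n$. Fix a shape, and let $N_2$, $N_3$, $N_4$ count its edges with $d_e=2$, $d_e=3$, $d_e\ge4$. If its graph has $\gamma\ge0$ independent cycles, then it has $v=N_2+N_3+N_4+1-\gamma$ vertices, and the shape contains $(1+o(1))n^v$ tuples. By~\eqref{eq: moments} each term is $O(n^{-N_2-3N_3/2-2N_4})$. Hence the shape contributes
\begin{equation}\label{eq: order}
O\big(n^{1-\gamma-N_3/2-N_4}\big),\quad\text{with $o$ in place of $O$ if some $d_e\ge5$.}
\end{equation}

Let $r=1$. The order $n$ is reached only by \emph{double trees}, that is, by shapes with $\gamma=0$ and all $d_e=2$. Each of them contributes $(1+o(1))n$. This proves (i), with $a_{k,q}$ the number of double trees.

Let $r\ge2$ and $\gamma\ge1$. The contribution is $o(1)$ unless $\gamma=1$ and all $d_e=2$, so assume this. The edges which a closed walk crosses an odd number of times form a subgraph with even degrees. In a unicyclic graph such a subgraph is empty or is the cycle. Each walk crosses a shared edge exactly once, so each walk crosses every edge of the cycle. Since $d_e=2$, we get $r=2$. Here $\E x_{w_1}=0$, so the term equals $\prod_e\E x_e^2$, and the contribution tends to $1$.

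Let $r\ge2$ and $\gamma=0$. A closed walk on a tree crosses every edge an even number of times, so a shared edge has $d_e\ge4$. The contribution is $o(1)$ unless there is just one shared edge $e_0$, with $d_{e_0}=4$, and $d_e=2$ for all other edges. In that case every walk crosses $e_0$ at least twice. So $r=2$, and the shape consists of two double trees glued along $e_0$. The term equals $\Var(x_{e_0}^2)\prod_{e\ne e_0}\E x_e^2$. Under relabeling, $e_0$ falls equally often on each of the $n^2$ edges of its level. By~\eqref{eq: moments} the contribution tends to $\mu_4-1$.

This proves (ii). For (iii), let $b_{kl}$ be the number of contributing unicyclic shapes. A walk of $T_{k,0}$ makes $2k$ steps at each level, so its double tree has $k$ edges of each level. A glued pair is determined by the two double trees, a level, and an edge of that level in each tree. There are $a_{k,0}a_{l,0}\,mkl$ such choices.
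\end{proof}

\subsection{Integration by parts}
By Lemma~\ref{l: derivative}, the matrix of partial derivatives of $\Tr h(\A)$ with respect to the entries of $\X^{(q)}$ is
\begin{equation}\label{eq: gradient}
2\,\PP_{q-1}^T\,h'(\A)\,\W\,\RR_q^T .
\end{equation}

\begin{lemma}\label{l: parts}
Let the entries be Gaussian, and let $k\ge0$, $l\ge1$, $1\le q\le m$. For a polynomial $\Phi$, with $\Phi$ and $\Phi'$ evaluated at $T_{l,0}$,
\begin{equation}\label{eq: parts}
n\E\big[T_{k,q}\Phi\big]=\E\Big[\Big(\sum_{j=0}^kT_{j,q-1}T_{k-j,0}+kT_{k,q-1}\Big)\Phi\Big]+2l\E\big[T_{k+l,q-1}\Phi'\big].
\end{equation}
\end{lemma}

\begin{proof}
Write $\X=\X^{(q)}=[x_{ab}]$, $\PP=\PP_{q-1}$ and $\RR=\RR_q$, so that $\W=\PP\X\RR$. Then $T_{k,q}=\sum_{a,b}x_{ab}\NN_{ab}$ with $\NN:=\PP^T\A^k\PP\X$. Gaussian integration by parts gives
$$
n\E\big[T_{k,q}\Phi\big]=\E\Big[\Phi\sum_{a,b}\frac{\partial\NN_{ab}}{\partial x_{ab}}\Big]+\E\Big[\Phi'\sum_{a,b}\NN_{ab}\frac{\partial T_{l,0}}{\partial x_{ab}}\Big].
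$$
By~\eqref{eq: gradient} the second sum is $2l\Tr\NN\RR\W^T\A^{l-1}\PP=2l\,T_{k+l,q-1}$.

In the first sum, an occurrence $\NN=\U\X\V$ of $\X$ contributes $\Tr\U\Tr\V$, and an occurrence $\NN=\U\X^T\V$ of $\X^T$ contributes $\Tr\U\V^T$. The final factor $\X$ thus gives $T_{k,q-1}T_{0,0}$. For $0\le j<k$, the $(j+1)$-th copy of $\A$ contains one $\X$, for which
$$
\U=\PP^T\A^j\PP,\qquad \V=\RR\W^T\A^{k-1-j}\PP\X,\qquad \Tr\U\Tr\V=T_{j,q-1}T_{k-j,0},
$$
and one $\X^T$, for which
$$
\U=\PP^T\A^j\W\RR^T,\qquad \V=\PP^T\A^{k-1-j}\PP\X,\qquad \Tr\U\V^T=T_{k,q-1}.
$$
Adding these contributions gives~\eqref{eq: parts}.
\end{proof}

\subsection{The limiting covariance}

\begin{proof}[Proof of Theorem~\ref{th: gaussian}]
By Lemma~\ref{l: walks} it remains to identify the limits. Let $\phi=\phi(t):=\sum_ka_{k,0}t^k$. Take $\Phi=1$ in~\eqref{eq: parts} and divide by $n^2$. Since the covariances are bounded, we get $a_{k,q}=\sum_{j=0}^ka_{j,q-1}a_{k-j,0}$. Therefore
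$$
\sum_{k\ge0}a_{k,q}t^k=\phi^{q+1}.
$$
As $a_{0,0}=1$ and $a_{k,m}=a_{k+1,0}$, the series $\phi$ satisfies~\eqref{eq: phi}. Hence $a_{k,0}=M_k$.

Now put $\psi:=\phi(s)$ and
$$
c_q=c_q(t,s):=\sum_{k\ge0,\;l\ge1}\frac{t^ks^l}{l}\lim_{n\to\infty}\Cov(T_{k,q},T_{l,0}).
$$
We compute with formal power series and their quotients. Take $\Phi=T_{l,0}-\E T_{l,0}$ in~\eqref{eq: parts}, divide by $n$, and use
$$
\Cov(\xi\eta,\zeta)=\E\xi\,\Cov(\eta,\zeta)+\E\eta\,\Cov(\xi,\zeta)+\cum(\xi,\eta,\zeta).
$$
Lemma~\ref{l: walks} allows us to pass to the limit. Multiply by $t^ks^l/l$ and sum, noting that the monomials $t^ks^l$ with $k+l=N$, $l\ge1$, add up to $s(t^N-s^N)/(t-s)$. The result is
$$
c_q=\phi\,c_{q-1}+\phi^qc_0+2s\,\frac{\phi^q-\psi^q}{t-s},\qquad 1\le q\le m .
$$
Moreover $c_0=tc_m$, because $T_{0,0}=n$ and $T_{k,m}=T_{k+1,0}$. Iterating the recursion, we find
\begin{equation}\label{eq: c0}
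c_0=(m+1)t\phi^mc_0+\frac{2ts}{t-s}\left[m\phi^m-\psi\,\frac{\phi^m-\psi^m}{\phi-\psi}\right].
\end{equation}
Introduce
$$
\alpha:=t\phi^m=1-\frac1\phi,\qquad \beta:=s\psi^m=1-\frac1\psi,\qquad B_t:=\frac1{1-(m+1)\alpha},\qquad B_s:=\frac1{1-(m+1)\beta}.
$$
Since $\psi/(\phi-\psi)=(1-\alpha)/(\alpha-\beta)$, equation~\eqref{eq: c0} becomes
$$
(t-s)\,c_0(t,s)=2B_t\left[ms\alpha-(1-\alpha)\frac{s\alpha-t\beta}{\alpha-\beta}\right].
$$
Subtract the same identity with $t$ and $s$ interchanged. We have $(1-\alpha)B_t-(1-\beta)B_s=m(\alpha-\beta)B_tB_s$ and $(m+1)\alpha B_t=B_t-1$, so
\begin{align}
(t-s)\big[c_0(t,s)+c_0(s,t)\big]&=2m\big[s\alpha B_t-t\beta B_s-(s\alpha-t\beta)B_tB_s\big]\nonumber\\
&=\frac{2m}{m+1}\,(t-s)(B_t-1)(B_s-1).\label{eq: product}
\end{align}
Differentiation of~\eqref{eq: phi} gives $t\phi'=\alpha\phi B_t$. Hence
$$
\sum_{k\ge0}(mk+1)M_kt^k=\phi+mt\phi'=\phi\,(1+m\alpha B_t)=\phi\,(1-\alpha)B_t=B_t .
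$$
For $k,l\ge1$ the coefficient of $t^ks^l$ in $c_0(t,s)+c_0(s,t)$ is $(\frac1k+\frac1l)\lim\Cov(T_{k,0},T_{l,0})$. Thus~\eqref{eq: product} yields~\eqref{eq: Ckl}.
\end{proof}

\section{The general case}\label{sec: general}

From now on the entries and the function $f$ are as in Theorem~\ref{th: main}.

\subsection{Truncation}
By condition b) we may choose $\tau_n\to0$ so slowly that $n\tau_n^2\to\infty$ and $\tau_n^{-3}L_n\to0$, where $L_n:=L_n(\tau_n)$. We take $n$ so large that $2\tau_n\le1$. Let
$$
y_e:=x_e\,\mathbb I(|x_e|>\tau_n),\qquad \hat x_e:=(x_e-y_e)-\E(x_e-y_e)=x_e-y_e+\E y_e .
$$
Then $|\hat x_e|\le2\tau_n$ and $\sum_e\E y_e^4=L_n$. A hat will mark objects built from the $\hat x_e$.

The variables $\hat x_e$ satisfy~\eqref{eq: moments}. Indeed, they are centered, and
$$
0\le\frac1n-\E\hat x_e^2\le2\E y_e^2\le\frac{2\mu_4}{n^2\tau_n^2},\qquad
\E|\hat x_e|^d\le(2\tau_n)^{d-4}\,\frac{16\mu_4}{n^2}\quad(d\ge4).
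$$
Furthermore, by H\"older's inequality,
$$
\sum_e|\E\hat x_e^4-\E x_e^4|\le4\Big[\sum_e\E(x_e-\hat x_e)^4\Big]^{1/4}\Big[\sum_e\E(|x_e|+|\hat x_e|)^4\Big]^{3/4}\le CL_n^{1/4}.
$$

Statement~\ref{st: latala} gives $\E\|\hat\X^{(q)}\|\le C_0$, with $C_0$ depending only on $\mu_4$. The operator norm is a convex $1$-Lipschitz function of the entries, so Statement~\ref{st: convex} gives $\Pb(\|\hat\X^{(q)}\|>C_0+u)\le\exp(-u^2/(32\tau_n^2))$ for $u>0$. With
$$
\Lambda:=2+\max_q\|\hat\X^{(q)}\|,\qquad \Lambda_0:=C_0+3,
$$
it follows that
\begin{equation}\label{eq: norm}
\E\big[\Lambda^r\,\mathbb I(\Lambda>\Lambda_0)\big]\to0\qquad\text{for every }r\ge0 .
\end{equation}

\begin{lemma}\label{l: truncation}
$\E|S(f)-\hat S(f)|\to0$.
\end{lemma}

\begin{proof}
A matrix with a single nonzero entry $y$ has trace norm $|y|$. Hence $\|\X^{(q)}-\hat\X^{(q)}\|_1\le\sum_e(|y_e|+\E|y_e|)$, and
$$
\E\|\X^{(q)}-\hat\X^{(q)}\|_1^2\le4\sum_e\E y_e^2+4\Big(\sum_e\E|y_e|\Big)^2\le\frac{4L_n}{\tau_n^2}+\frac{4L_n^2}{\tau_n^6}\to0 .
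$$
Together with~\eqref{eq: norm}, this shows that $\E\|\hat\X^{(q)}\|^2$ and $\E\|\X^{(q)}\|^2$ are bounded.

Replace the factors of $\W$ by their truncations one at a time. In step $q$ a product $\U\X^{(q)}\V$ turns into $\U\hat\X^{(q)}\V$. By~\eqref{eq: lipschitz} the statistic changes by at most
$$
\sup|f'|\;\|\U\|^2\,\|\V\|^2\,\big(\|\X^{(q)}\|+\|\hat\X^{(q)}\|\big)\,\|\X^{(q)}-\hat\X^{(q)}\|_1 .
$$
The expectation of this bound tends to zero, by the independence of the $m$ factors and the Cauchy--Schwarz inequality.
\end{proof}

It is therefore enough to prove Theorem~\ref{th: main} for the truncated matrices. In the rest of this section we use only these, and we drop the hats.

\subsection{Comparison with the Gaussian case}
Lemma~\ref{l: walks} applies both to the truncated and to the Gaussian entries, with the same $a_{k,0}$ and $b_{kl}$. By Theorem~\ref{th: gaussian},
$$
\Cov(\Tr\A^k,\Tr\A^l)\to C_{kl}+m\kappa_4\,kl\,M_kM_l .
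$$
For a real polynomial $Q(x)=\sum_kQ_kx^k$ we have
$$
\int xQ'(x)\,dG_m(x)=\sum_{k\ge1}Q_k\,kM_k,\qquad \Psi_Q(u)=\sum_{k\ge1}Q_k\,k(mk+1)M_k\,u^{k-1}.
$$
Since $\int_0^1u^{k+l-1}du=1/(k+l)$, it follows that $\Var S(Q)\to\sigma^2(Q)$. The higher cumulants of $S(Q)$ tend to zero by Lemma~\ref{l: walks}. The method of moments now gives
\begin{equation}\label{eq: polynomial clt}
\E e^{i\theta S^0(Q)}\to e^{-\theta^2\sigma^2(Q)/2},\qquad\theta\in\R .
\end{equation}

\subsection{The variance bound}
For $h\in C^2[0,\infty)$ and $r\ge1$ write
$$
|h|_r:=\max_{[0,r^{2m}]}|h'|+\max_{[0,r^{2m}]}|h''| .
$$

\begin{lemma}\label{l: variance}
If $h'$ and $h''$ grow at most polynomially, then
$$
\limsup_{n\to\infty}\Var S(h)\le C\,|h|_{\Lambda_0}^2 .
$$
\end{lemma}

\begin{proof}
Let $H:=\Lambda^{4m}|h|_\Lambda$. By~\eqref{eq: norm} it suffices to show that $\Var S(h)\le C\E H^2$.

For an edge $e$, let $g_e(u)$ be the value of $S(h)$ when $x_e$ is replaced by $u$, and let $\Gamma_e:=\max_{|u|\le1}|g_e''(u)|$. Both $g_e'(0)$ and $\Gamma_e$ are independent of $x_e$. We claim that
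\begin{equation}\label{eq: two bounds}
\sum_eg_e'(x_e)^2\le4mnH^2,\qquad \Gamma_e\le4H .
\end{equation}
The first bound holds because each of the $m$ matrices~\eqref{eq: gradient} has operator norm at most $2H$. For the second, let $|u|\le1$. Then $|u-x_e|\le2$, so all factors still have norm at most $\Lambda$. The product $\W$ is affine in $u$, and its derivative $\dot\W$ has rank at most one and norm at most $\Lambda^{m-1}$. Hence
$$
\|\dot\A\|_2=\|\dot\W\W^T+\W\dot\W^T\|_2\le2\Lambda^{2m-1},\qquad \|\ddot\A\|_1=2\|\dot\W\dot\W^T\|_1\le2\Lambda^{2m-2},
$$
and Lemma~\ref{l: derivative} gives $|g_e''(u)|\le4H$.

By Taylor's formula,
$$
|g_e(x_e)-g_e(0)|\le|x_e|\,|g_e'(0)|+x_e^2\,\Gamma_e,\qquad |g_e'(0)|\le|g_e'(x_e)|+|x_e|\,\Gamma_e .
$$
We square these inequalities and use independence, with $\E x_e^2\le n^{-1}$ and $\E x_e^4\le Cn^{-2}$:
$$
\E\big(g_e(x_e)-g_e(0)\big)^2\le\frac2n\E g_e'(0)^2+\frac{C}{n^2}\E\Gamma_e^2\le\frac4n\E g_e'(x_e)^2+\frac{C}{n^2}\E\Gamma_e^2 .
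$$
By Statement~\ref{st: efron}, $\Var S(h)$ is at most the sum of the left-hand sides over the $mn^2$ edges. By~\eqref{eq: two bounds} this sum is at most $C\E H^2$.
\end{proof}

\subsection{From polynomials to smooth functions}

\begin{proof}[Proof of Theorem~\ref{th: main}]
Approximating $f''$ uniformly on $[0,\Lambda_0^{2m}]$ and integrating, we find real polynomials $Q^{(j)}$ with $|f-Q^{(j)}|_{\Lambda_0}\to0$. Since $K_m\le9^m\le\Lambda_0^{2m}$, formula~\eqref{eq: variance} shows that $\sigma^2(Q^{(j)})\to\sigma^2(f)$. In particular $\sigma^2(f)\ge0$. For real $\theta$,
$$
\big|\E e^{i\theta S^0(f)}-\E e^{i\theta S^0(Q^{(j)})}\big|\le|\theta|\,\big(\Var S(f-Q^{(j)})\big)^{1/2}.
$$
Hence, by~\eqref{eq: polynomial clt} and Lemma~\ref{l: variance},
$$
\limsup_{n\to\infty}\big|\E e^{i\theta S^0(f)}-e^{-\theta^2\sigma^2(Q^{(j)})/2}\big|\le C|\theta|\,|f-Q^{(j)}|_{\Lambda_0}.
$$
Letting $j\to\infty$ completes the proof.
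\end{proof}

\appendix

\section{Auxiliary lemmas}\label{ap: auxiliary}

\begin{lemma}\label{l: derivative}
Let $\A(u)$ be a $C^2$ family of real symmetric matrices with spectra in a compact interval $J$, and let $h\in C^2(J)$. Then $g(u):=\Tr h(\A(u))$ is of class $C^2$, and
$$
g'=\Tr h'(\A)\dot\A,\qquad |g''|\le\max_J|h'|\,\|\ddot\A\|_1+\max_J|h''|\,\|\dot\A\|_2^2 .
$$
In particular, for symmetric $\A_0,\A_1$ with spectra in $J$,
\begin{equation}\label{eq: lipschitz}
|\Tr h(\A_1)-\Tr h(\A_0)|\le\max_J|h'|\,\|\A_1-\A_0\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
For monomials, and hence for polynomials, the product rule gives the formula for $g'$ and
$$
g''=\Tr h'(\A)\ddot\A+\sum_{a,b}\frac{h'(\lambda_a)-h'(\lambda_b)}{\lambda_a-\lambda_b}\,(\dot\A_{ab})^2 .
$$
Here the entries are taken in an orthonormal eigenbasis of $\A(u)$, the $\lambda_a$ are the eigenvalues, and the quotient means $h''(\lambda_a)$ if $\lambda_a=\lambda_b$. The bound follows from the mean value theorem. A general $h$ is a limit of polynomials in $C^2(J)$. The estimates for their differences show that the corresponding $g,g',g''$ converge locally uniformly. For~\eqref{eq: lipschitz}, integrate $g'$ along the segment from $\A_0$ to $\A_1$.
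\end{proof}

The next three inequalities are quoted without proof.

\begin{statement}[Efron--Stein inequality, {\cite[Theorem~3.1]{BLM}}]\label{st: efron}
Let $F,F_1,\dots,F_N$ be square integrable functions of independent variables $\xi_1,\dots,\xi_N$, where $F_i$ does not depend on $\xi_i$. Then $\Var F\le\sum_i\E(F-F_i)^2$.
\end{statement}

\begin{statement}[Lata\l a~\cite{Latala}]\label{st: latala}
If the $\xi_{jk}$ are independent and centered, then, with an absolute constant $C$,
$$
\E\big\|[\xi_{jk}]\big\|\le C\Big[\max_j\Big(\sum_k\E\xi_{jk}^2\Big)^{1/2}+\max_k\Big(\sum_j\E\xi_{jk}^2\Big)^{1/2}+\Big(\sum_{j,k}\E\xi_{jk}^4\Big)^{1/4}\Big].
$$
\end{statement}

\begin{statement}[Talagrand, Ledoux; see {\cite[Theorem~6.10]{BLM}}]\label{st: convex}
Let $\xi$ have independent coordinates with values in $[-b,b]$, and let $F:\R^N\to\R$ be convex and $1$-Lipschitz for the Euclidean norm. Then $\Pb(F(\xi)>\E F(\xi)+u)\le\exp(-u^2/(8b^2))$ for all $u>0$.
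\end{statement}

\section{Two examples}\label{ap: examples}

Throughout this appendix $m=2$.

\subsection{The variance formula}\label{ap: formula}
Let $a=\sqrt{27}/2$, and let $p$ be the even density on $[-a,a]$ whose image under $\lambda\mapsto\lambda^2$ is $G_2$. It is smooth and positive for $0<|\lambda|<a$ and vanishes at $\pm a$, see~\cite{PZ}. Put
$$
y:=\pi p(\mu),\qquad \nu(\mu):=\frac1{3\pi y}\,\frac{4y^4+11y^2+4}{4y^2+3},\qquad D(\lambda,\mu):=\frac{f(\lambda^2)-f(\mu^2)}{\lambda-\mu}.
$$
The variance stated in~\cite[Theorem~1.1]{GNT} is
\begin{equation}\label{eq: old}
\frac{\kappa_4}2\Big[\int_{-a}^af(\lambda^2)\,(\lambda p(\lambda))'\,d\lambda\Big]^2+\frac12\int_{-a}^a\!\int_{-a}^aD^2\,\big[p(\lambda)-p'(\lambda)(\lambda-\mu)\big]\,\nu(\mu)\,d\lambda\,d\mu .
\end{equation}
Integration by parts turns the first term into $2\kappa_4[\int xf'\,dG_2]^2$, in agreement with~\eqref{eq: variance}.

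Take Gaussian entries and a smooth compactly supported $f$ with $f(x)=x^2$ on $[0,27/4]$. Since $M_2=3$, Theorem~\ref{th: main} gives the variance $C_{22}=\frac43\cdot15^2=300$. We show that~\eqref{eq: old} equals $276$.

By~\eqref{eq: phi}, the Stieltjes transform of $p$ satisfies $s(z)^3-s(z)=1/z$. Let $\xi+iy$ be its boundary value at $\mu\in(0,a)$. The imaginary and real parts of the equation give $3\xi^2=1+y^2$ and $1/\mu=-\frac23\xi(1+4y^2)$. Thus
$$
\mu^2=\frac{27}{4(1+y^2)(1+4y^2)^2}.
$$
In particular $p(\lambda)$ is of order $|\lambda|^{-1/3}$ near $0$, so the inner integral in~\eqref{eq: old} has to be read as a principal value there. Integrate it by parts. The boundary terms at $\pm\delta$ add up to $O(\delta^{2/3})$ because $p$ is even. Hence~\eqref{eq: old} equals
$$
\int_{-a}^a\!\int_{-a}^a\frac{\lambda^4-\mu^4}{\lambda-\mu}\,4\lambda^3p(\lambda)\,\nu(\mu)\,d\lambda\,d\mu=4(M_3\nu_0+M_2\nu_2),\qquad \nu_j:=\int_{-a}^a\mu^j\nu(\mu)\,d\mu .
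$$
(The absolutely convergent integral on the left is also the form from which~\eqref{eq: old} is derived in~\cite{GNT}.) For $\mu>0$ substitute $y=u/\sqrt{3-u^2}$, $0<u<\sqrt3$, and write $w=1+u^2$. Then
$$
\mu^2=\frac{(4-w)^3}{4w^2},\qquad \nu(\mu)\,|d\mu|=\frac{8+5w-w^2}{2\pi w^2}\,du .
$$
The integrals $I_j:=\int_0^{\sqrt3}w^{-j}du$ for $j=-1,0,\dots,4$ are
$$
2\sqrt3,\quad\sqrt3,\quad\frac\pi3,\quad\frac\pi6+\frac{\sqrt3}8,\quad\frac\pi8+\frac{7\sqrt3}{64},\quad\frac{5\pi}{48}+\frac{3\sqrt3}{32}.
$$
Consequently
$$
\nu_0=\frac{8I_2+5I_1-I_0}{\pi}=3,\qquad
\nu_2=\frac{512I_4-64I_3-208I_2+100I_1-17I_0+I_{-1}}{4\pi}=11 .
$$
With $M_2=3$ and $M_3=12$ we obtain $4(36+33)=276$.

The discrepancy appears to come from the Gaussian integration by parts for the term called $I_2$ in~\cite[Section~2]{GNT}, where the factor $f'(\hat\V)$ is not differentiated.

\subsection{Laws depending on the dimension}\label{ap: lindeberg}
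Let each $X^{(q)}_{jk}$ be a symmetric random sign times an independent modulus, equal to $c_n\sqrt n$ with probability $n^{-2}$ and to $b_n$ otherwise. Fix $c>0$. For large $n$, the implicit function theorem provides $b_n\to1$ and $c_n\to c$ for which condition a) holds with $\mu_4=1+c^4$. Condition b) fails.

By Statements~\ref{st: latala} and~\ref{st: convex} there is an absolute constant $K\ge2$ such that, with probability tending to one, both sign matrices multiplied by $b_n/\sqrt n$ have norm at most $K$. Take $c=4K^2$. With probability $e^{-2}+o(1)$ there is no large entry and $\|\W\|\le K^2$. With probability $e^{-2}+o(1)$ there is exactly one large entry, it lies in $\X^{(1)}$, and
$$
c-K^2-o(1)\le\|\W\|\le(c+K)K+o(1).
$$
For the lower bound, note that the rows of $\X^{(2)}$ then have length $b_n$.

Choose a smooth compactly supported $f\ge0$ which vanishes on $[0,K^4]$ and equals $1$ on $[4K^4,4c^2K^2]$. The events $S(f)=0$ and $S(f)\ge1$ both have probability bounded away from zero, so $S^0(f)$ does not tend to $0$ in distribution. But $f$ vanishes on $[0,K_2]$, so both~\eqref{eq: variance} and~\eqref{eq: old} are zero.

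\end{document}
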